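\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{rmk}[Theorem]{Remark}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\FF{\mathbf{F}}
\def\F{\mathcal{F}}
\def\kb{\overline{k}}
\def\from{\colon}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Quotients of modular curves in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the curves of large genus which are dominated by a component of the semistable reduction of the modular curve $X(Np^m)$, for $p\geq 5$. Once the genus exceeds a bound independent of $N$, such a curve is itself a modular or Igusa curve, and up to Frobenius the dominating map is the natural one. Nothing is assumed about the field of definition or the ramification of the map.

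The proof combines the Hodge index theorem with a rigidity property of the canonical lift of Frobenius. The latter also yields an isogeny criterion: two Legendre curves over a function field which share a rational supersingular locus of nearly maximal size are geometrically isogenous.
\end{abstract}

\tableofcontents

\section{Introduction: The Igusa tower}

Let $p\geq 5$ be a prime, let $k=\FF_{p^2}$, and let $N\geq 4$ be even and prime to $p$. For $m\geq 0$, the {\em Igusa curve} $\Ig_{N,m}$ is the smooth projective curve over $\kb$ which parameterizes elliptic curves with a full level $N$ structure and an Igusa structure of level $p^m$. (Definitions are given in \S\ref{infinite}.) For $m=0$ it is the reduction $X_N$ of the modular curve $X(N)$. Igusa curves are the principal components of the reduction of modular curves of arbitrary level. By Katz and Mazur \cite{KM}, $X(Np^m)$ has a model whose special fiber consists of copies of $\Ig_{N,m}$ meeting at the supersingular points. Weinstein \cite{We} showed that in a semistable model the remaining components come from a list of four curves, all of genus at most $p(p-1)/2$. Thus the curves which occur in the reduction are known. This paper is about the curves which they dominate.

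The expectation is that a modular curve has few maps besides those explained by its moduli problem. In characteristic $0$, the automorphisms of $X_0(N)$ were studied by Ogg \cite{Ogg} and Kenku--Momose \cite{KeM}, and those of more general modular curves by Dose--Lido--Mercuri \cite{DLM1}, \cite{DLM2}. Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen \cite{BGGP} conjectured that the curves $X_1(N)$ dominate only finitely many curves over $\Q$ of each genus $g\geq 2$, and proved this for ``new'' curves. In characteristic $p$, the automorphisms of the curves of prime level are treated in \cite{BCG}, and Poonen \cite{Po} proved that the geometric gonality of modular and Igusa curves tends to infinity.

Here is the main theorem. We call a morphism $\Ig_{N,m}\to Y$ {\em modular} if it identifies $Y$ with the quotient of the Igusa tower by a group of Hecke and diamond operators (Defn.~\ref{modular}). Put $w=\#\SL_2(\Z/N)/24$.

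\begin{Theorem}\label{main}
For each $m\geq 0$ there are positive constants $\varepsilon$ and $g_0$, depending only on $p$ and $m$, with the following property. Let $\psi\from\Ig_{N,m}\to Y$ be a nonconstant separable morphism to a smooth projective curve over $\kb$. If $\deg\psi\leq\varepsilon w$, or if $Y$ has genus at least $g_0$, then $\psi$ is modular.
\end{Theorem}

\begin{Cor}\label{cor}
Let $Y/\kb$ be a smooth projective curve which is dominated by an irreducible component of the special fiber of a semistable model of $X(Np^m)$. If the genus of $Y$ is at least $g_0$ and greater than $p(p-1)/2$, then the component is an Igusa curve, and the dominating map is a modular morphism followed by a power of Frobenius.
\end{Cor}

Indeed, the component is an Igusa curve by \cite{KM}, Ch.~13 and \cite{We}, Thm.~1.0.1, and every nonconstant morphism of smooth curves is a separable one followed by a power of Frobenius.

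\begin{rmk}
Some bound is needed, since every curve has a great many maps to $\mathbf{P}^1$. The force of the theorem is that the bound does not depend on $N$. The usual way to show that a map is modular is to make it commute with a Hecke operator $T_\ell$ of small degree, and there is no such operator if $N$ is divisible by all small primes other than $p$. Furthermore $\psi$ may be wildly ramified, and a priori it is defined only over a very large finite field.
\end{rmk}

\begin{rmk}
We do not know whether $g_0$ can be taken independent of $m$, and our method does not give this. We also say nothing about $p=2,3$.
\end{rmk}

The proof rests on an isogeny criterion. For a function $\lambda$, write $E_\lambda$ for the Legendre curve $y^2=x(x-1)(x-\lambda)$. There are $(p-1)/2$ supersingular values of $\lambda$, and they lie in $k$.

\begin{Theorem}\label{isogeny}
Let $R/k$ be a smooth projective geometrically connected curve of genus $g$, and let $\lambda_1,\lambda_2\in k(R)$ be functions of degree $\nu>0$. Assume that the set of supersingular values has the same preimage $S$ under $\lambda_1$ and $\lambda_2$, that $S\subset R(k)$, and that both functions are unramified along $S$. Let $c$ be the number of points of $R(\kb)$ at which $\lambda_1$ or $\lambda_2$ lies in $\{0,1,\infty\}$. If
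\[ 2g-2+c<\left(1+\frac{p-1}{2p^2}\right)\nu, \]
then $E_{\lambda_1}$ is isogenous to a quadratic twist of $E_{\lambda_2}$.
\end{Theorem}

The Hurwitz formula gives $2g-2+c\geq\nu$ in any case. When equality holds, the $\lambda_i$ are tame Belyi maps, and we are in the situation studied by Ihara \cite{Ih2}. For our application it is essential to allow a positive proportion of further ramification, of any kind.

\subsection{Igusa curves at infinite level}\label{infinite}

Fix a compatible system of roots of unity of order prime to $p$ in $\kb$. The curve $X_N$ is the compactified moduli space of pairs $(E,\alpha)$, where $\alpha$ is a symplectic basis of $E[N]$. The curve $\Ig_{N,m}$ classifies in addition a generator $\beta$ of the kernel of $V^m\from E^{(p^m)}\to E$. We use the following facts from \cite{KM}, Chs.~10 and 12.
\begin{enumerate}
\item $X_N$ has $(p-1)w$ supersingular points. If it has genus $g_N$ and $c_N$ cusps, then $2g_N-2+c_N=2w$.
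\item The Legendre invariant $\lambda\from X_N\to\mathbf{P}^1$ has degree $2w$. It is \'etale away from the cusps, and tame at the cusps.
\item $\Ig_{N,m}\to X_N$ is Galois with group $(\Z/p^m)^\times$, and is totally ramified at the supersingular points. The genus of $\Ig_{N,m}$ is at most $Cw$, with $C$ depending only on $p$ and $m$.
\end{enumerate}
By (3) and the Hurwitz formula, $(g(Y)-1)\deg\psi\leq Cw$. So it suffices to prove Thm.~\ref{main} under the hypothesis on the degree.

Let $\F$ be the union of the function fields of all the $\Ig_{N,m}$. Over $\F$ there is a universal triple $(E,\alpha,\beta)$, where now $\alpha$ is a symplectic basis of the prime-to-$p$ Tate module and $\beta$ is an Igusa structure of infinite level. Let $a\in\Z_p^\times$, and let $\gamma\in\GL_2(\mathbf{A}_f^p)$ have as its determinant a positive element of $\Z_{(p)}^\times$. There is a unique triple $(E',\alpha',\beta')$ admitting a prime-to-$p$ quasi-isogeny $E'\to E$ which carries $\alpha'$ to $\alpha\gamma$ and $\beta'$ to $a\beta$. This triple determines an automorphism of $\F$.

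\begin{defn}\label{modular}
The automorphisms of $\F$ obtained in this way are called {\em modular}. A morphism $\psi\from\Ig_{N,m}\to Y$ is {\em modular} if $\psi^*\kb(Y)$ is the fixed field in $\F$ of a group of modular automorphisms.
\end{defn}

\subsection{Outline of the paper}

In \S\ref{graphs} we reduce to the case that $m=0$ and $\psi$ is defined over $k$. The composites of $\psi$ with the powers of Frobenius all agree at the supersingular points. As a result, a positive combination of their graphs is nearly isotropic for the Hodge index form. This is the mechanism behind the Drinfeld--Vl\u{a}du\c{t} bound \cite{VD}, in the geometric form given to it by Hallouin and Perret \cite{HP}. We show, in the manner of Zariski's lemma on fibers of surfaces, that two such combinations with a common term must also share the neighboring terms.

In \S\ref{lifts} we compare the canonical lifts of Frobenius attached to two elliptic curves over the same field. If they agree modulo $p^n$, the obstruction to agreement modulo $p^{n+1}$ is a rational function $h_n$. It takes values in $\FF_p$ at the supersingular points, and its poles are bounded independently of $n$. This proves Thm.~\ref{isogeny}. The differential attached to a lift of Frobenius, and the idea of deforming the congruence relation one power of $p$ at a time, are due to Ihara \cite{Ih1}, \cite{Ih3}; see also Mochizuki \cite{Mo}. The pole of the canonical lift at a supersingular point was studied by Dwork \cite{Dw} and de Shalit \cite{dS}.

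In \S\ref{product} we apply these results to the components of $X_N\times_Y X_N$. Counting points shows that most components are Hecke correspondences. Since $X_N\times_YX_N$ is an equivalence relation, it follows that all of them are.

\section{Graphs of Frobenius}\label{graphs}

\subsection{The Frobenius endomorphism}

Define a $\kb$-morphism $\Phi$ from $\Ig_{N,m}$ to itself by
\[ \Phi(E,\alpha,\beta)=\bigl(E^{(p^2)},\,p^{-1}\alpha^{(p^2)},\,\beta^{(p^2)}\bigr). \]
The factor $p^{-1}$ keeps the basis symplectic. The morphism $\Phi$ is purely inseparable of degree $p^2$, and it commutes with $(\Z/p^m)^\times$.

If $E$ is supersingular, then $E\to E^{(p^2)}$ is multiplication by $p$ followed by an isomorphism. Thus $\Phi$ fixes the supersingular points of $X_N$, and therefore those of $\Ig_{N,m}$. We give $X_N$ the structure of a curve over $k$ for which $\Phi$ is the Frobenius endomorphism. Then the supersingular points are $k$-rational, and $\lambda\in k(X_N)$.

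\subsection{A pairing on morphisms}

Let $R$ and $Y$ be smooth projective connected curves over $\kb$. For nonconstant morphisms $f,f'\from R\to Y$ with graphs $\Gamma_f,\Gamma_{f'}$, put
\[ \langle f,f'\rangle=\deg f+\deg f'-\Gamma_f\cdot\Gamma_{f'}. \]
Extend this bilinearly to the real vector space having the nonconstant morphisms as a basis. By the Hodge index theorem on $R\times Y$, the form is positive semidefinite. We have $\langle f,f\rangle=2g(Y)\deg f$. If $f\neq f'$, then $\Gamma_f\cdot\Gamma_{f'}$ is the length of the scheme on which $f$ and $f'$ agree. Finally $\langle fr,f'r\rangle=\deg r\cdot\langle f,f'\rangle$ for any finite morphism $r\from R'\to R$.

\subsection{Descent to $\FF_{p^2}$}

Let $K=\kb(X_N)$. Let $\psi\from\Ig_{N,m}\to Y$ be nonconstant and separable, and let $L=\psi^*\kb(Y)$.

\begin{prop}\label{descent}
If $\deg\psi/w$ is sufficiently small in terms of $p$ and $m$, then the inclusion $L\cap K\subset K$ corresponds to a separable morphism $X_N\to Y_0$ which is defined over $k$ and has degree at most $\deg\psi$.
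\end{prop}

Let $X$ be the quotient of $\Ig_{N,m}$ by the stabilizer of $\psi$ in $(\Z/p^m)^\times$, and let $A$ be the Galois group of $X\to X_N$. We regard $\psi$ as a morphism $X\to Y$, and let $d$ be its degree. The morphisms $\psi a$, for $a\in A$, are then distinct. For $x\in X(\kb)$ and $j\geq 0$, define a divisor on $Y$ by
\[ D_j(x)=\sum_{a\in A}[\psi a\Phi^j(x)]. \]

\begin{lemma}\label{zariski}
If $d/w$ is sufficiently small, then $D_0(x)$ and $D_1(x)$ depend only on $\psi(x)$.
\end{lemma}

\begin{proof}
Fix $n=200p^{2m}$. We write $o(1)$ for a quantity which tends to $0$ with $d/w$, uniformly in everything but $p$ and $m$.

Let $R$ be the normalization of a component of $X\times_YX$, with projections $r_1,r_2$. After replacing $R$ by a purely inseparable cover of degree $p^{2n}$, both projections factor through $\Phi^n$, so that $\Phi^jr_i$ makes sense for $j\geq -n$. Since $\psi r_1=\psi r_2$, the $r_i$ have the same degree $\nu$. For $a\in A$ and $|j|<n$, consider the vector
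\[ v_i(a,j)=\frac{1}{p^j\sqrt{2w\nu}}\;\psi a\Phi^jr_i. \]
The morphism appearing here has degree $p^{2j}d\nu$. So for fixed $i$ these morphisms are distinct, and a morphism with $i=1$ can equal one with $i=2$ only if they have the same $j$. We claim that:
\begin{enumerate}
\item[(i)] $\langle v,v'\rangle\leq o(1)$ for any two distinct vectors $v,v'$ of this form;
\item[(ii)] $\displaystyle\langle v_i(a,j),v_i(a',j')\rangle\leq-\frac{p-1}{2p^{|j-j'|}}+o(1)$ if $j\neq j'$;
\item[(iii)] $\sum_{a,a'}\langle v_i(a,j),v_i(a',j)\rangle\leq|A|^2+o(1)$.
\end{enumerate}
Claim (i) holds because distinct graphs have nonnegative intersection number. For (ii), suppose $j<j'$. The morphisms $\psi a$ and $\psi a'\Phi^{j'-j}$ agree at the $(p-1)w$ supersingular points of $X$. After composing with $\Phi^jr_i$, their graphs have intersection number at least $p^{2j}\nu(p-1)w$, which gives (ii).

For (iii), let $\Delta$ be the degree of the different of $X\to X_N$. It is the sum over $a\neq 1$ of the lengths of the fixed schemes of $a$, and $\psi$ agrees with $\psi a$ on the fixed scheme of $a$. Therefore
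\[ \sum_a\langle\psi,\psi a\rangle\leq 2g(Y)d+2d|A|-\Delta. \]
By the Hurwitz formula, $(2g(Y)-2)d\leq 2g(X)-2\leq 2|A|w+\Delta$. The sum in (iii) equals $\frac{|A|}{2w}\sum_a\langle\psi,\psi a\rangle$, so (iii) follows.

Put $t_j=\max(0,1-|j|/n)$ and $u_i=\sum_{a,j}t_jv_i(a,j)$. We have $\sum_{s\neq 0}(p-1)/(2p^{|s|})=1$ and $\sum_j(t_{j+s}-t_j)^2\leq 2s^2/n$. Thus (ii) and (iii) give
\[ \|u_i\|^2\leq|A|^2\sum_{s\geq 1}\frac{p-1}{2p^s}\sum_j(t_{j+s}-t_j)^2+o(1)
\leq\frac{|A|^2}{n}\cdot\frac{p(p+1)}{(p-1)^2}+o(1). \]
For $d/w$ small we get $\|u_i\|\leq B$, where $B^2=2|A|^2/n\leq 1/100$.

Write $u_i=z+b_i$, where $z$ is the sum of the terms common to $u_1$ and $u_2$. By (i),
\[ \langle z-u_1,z-u_2\rangle=\langle b_1,b_2\rangle\leq o(1). \]
Hence $\|z\|^2\leq 2B\|z\|+B^2+o(1)$, and so $\|z\|\leq 3B$ for $d/w$ small. Consequently
\[ \langle z,b_1\rangle=\langle z,u_1\rangle-\|z\|^2\geq-12B^2\geq-\tfrac{3}{25}. \]
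Suppose that $v_1(a,j)$ occurred in $z$ and $v_1(a',j')$ occurred in $b_1$, with $\{j,j'\}=\{0,1\}$. Then (i) and (ii) would give
\[ \langle z,b_1\rangle\leq-t_0t_1\frac{p-1}{2p}+o(1)\leq-\tfrac15+o(1), \]
a contradiction. Now $v_1(1,0)=v_2(1,0)$ occurs in $z$. Therefore so does every $v_1(a,1)$, and then so does every $v_1(a,0)$. This says that $D_j\circ r_1=D_j\circ r_2$ for $j=0,1$. Since $R$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{descent}]
By Lemma~\ref{zariski}, $D_0(x)=D_0(x')$ if and only if $\psi(x')=\psi(ax)$ for some $a\in A$. Being $A$-invariant, $D_0$ defines a morphism $X_N\to\Sym^{|A|}Y$, and we see that its general fiber has at most $d$ points. Since $\psi$ is separable, a function on $X$ lies in $L$ exactly when it is constant on the fibers of $\psi$. So $L\cap K$ is the field of functions on $X_N$ which are constant on the fibers of $D_0$. Thus $K$ is separable over $L\cap K$, of degree at most $d$.

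If $\psi(x')=\psi(ax)$, then $D_0(\Phi x')=D_1(x')=D_1(x)=D_0(\Phi x)$. Therefore $\Phi^*$ preserves $L\cap K$. A topological generator $\tau$ of the Galois group of $\kb/k$ acts on $K$ by the rule $\tau(f)^{p^2}=\Phi^*f$. By separability $\tau$ preserves $L\cap K$, which therefore descends to $k$.
\end{proof}

\section{Lifts of Frobenius}\label{lifts}

\subsection{Generalities}

In this section $K$ is a function field in one variable, or a field of Laurent series, over a finite field or $\kb$. Let $C$ be a Cohen ring for $K$. A {\em lift of Frobenius} is an endomorphism $\varphi$ of $C$ which induces the $p$th power map on $K$. If $x\in C$ reduces to an element outside $K^p$, then $\varphi$ is determined by $\varphi(x)$, which may be any element congruent to $x^p$. The constructions below are compatible with finite separable extensions, extension of constants, and completion.

For $f\in K$ with lift $\tilde f$, let $Z(f)\in\Omega_K$ be the reduction of $p^{-1}d\varphi(\tilde f)$. Then $Z(f)-f^{p-1}df$ is exact. In particular $Z(x)$ is not exact when $x\notin K^p$, and
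\begin{equation}\label{ordZ}
\ord Z(z)\leq p-1\quad\text{if $z$ is a uniformizer.}
\end{equation}
We have $Z(f)=(df/dx)^pZ(x)$. Therefore {\em Ihara's differential}
\[ \eta=(dx)^p/Z(x)\in\Omega_K^{\otimes(p-1)} \]
is independent of $x$. The module of continuous differentials of $C$, with the operator $p^{-1}\varphi^*$, is an \'etale $\varphi$-module of rank one. It corresponds to a character $\kappa$ of the absolute Galois group of $K$, with values in $\Z_p^\times$.

\begin{defn}
Lifts $\varphi_1,\varphi_2$ are {\em $n$-equivalent} if $\theta\varphi_2\theta^{-1}\equiv\varphi_1\pmod{p^n}$ for some automorphism $\theta$ of $C$ which induces the identity on $K$.
\end{defn}

Any two lifts are $1$-equivalent. If they are $(n+1)$-equivalent, then $\kappa_1\equiv\kappa_2\pmod{p^n}$.

Suppose $\varphi_1,\varphi_2$ are $n$-equivalent, with $n\geq 1$. Let $D\from K\to K$ be the reduction of $p^{-n}(\theta\varphi_2\theta^{-1}-\varphi_1)$. It is additive and satisfies $D(fg)=f^pD(g)+g^pD(f)$, so that $D(f)=(df/dx)^pD(x)$. Hence the function
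\[ h_n=\frac{d(D(x))}{Z_1(x)}\in K \]
is independent of $x$.

\begin{lemma}\label{obstruction}
The function $h_n$ is independent of $\theta$. It vanishes if and only if $\varphi_1,\varphi_2$ are $(n+1)$-equivalent. If $h_n$ is constant, then $h_n=0$. Finally, $h_1=\eta_1/\eta_2-1$.
\end{lemma}

\begin{proof}
Let $j\geq 1$. An automorphism which is the identity modulo $p^j$ has the form $1+p^jv$ modulo $p^{j+1}$, where $v$ may be any derivation of $K$. Conjugating a lift of Frobenius by it changes the lift by $f\mapsto-p^jv(f)^p$ modulo $p^{j+1}$. It follows that $\theta$ is unique modulo $p^n$, and that by changing $\theta$ we can alter $D(x)$ by exactly the $p$th powers. This proves the first two claims. The third holds because $d(D(x))$ is exact and $Z_1(x)$ is not. For the last, note that $Z_2(x)-Z_1(x)=d(D(x))$ when $n=1$.
\end{proof}

\subsection{The canonical lift}\label{canonical}

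Let $P(X,Y)\in\Z[X,Y]$ be the modular polynomial of level $p$ for the $\lambda$-invariant. It is symmetric, and it satisfies Kronecker's congruence
\[ P(X,Y)\equiv(X^p-Y)(X-Y^p)\pmod p \]
(see \cite{dS}). Let $\lambda\in K\setminus K^p$, with lift $\tilde\lambda\in C$. By Hensel's lemma, $P(\tilde\lambda,Y)$ has a unique root congruent to $\lambda^p$. The {\em canonical lift} $\varphi_\lambda$ sends $\tilde\lambda$ to this root. Changing $\tilde\lambda$ only conjugates $\varphi_\lambda$. The canonical lift expresses division of $E_{\tilde\lambda}$ by its canonical subgroup, and it has the following standard properties (\cite{Ka1}, Ch.~4 and App.~2; \cite{Ka2}, \S\S3--4).
\begin{enumerate}
\item[(a)] In the completed local ring of the $\lambda$-line over $W(\kb)$ at an ordinary point, there is an element $q$ such that $\varphi_\lambda(q)=q^p$ and $q-1$ is a parameter (Serre--Tate). At a cusp the same holds with $q$ a parameter (Tate). In both cases $\eta=(\dlog q)^{p-1}$.
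\item[(b)] Up to inversion, $\kappa$ is the square of the character $\chi$ by which Galois acts on the \'etale quotient of $E_\lambda[p^\infty]$. On the inertia group at a supersingular point of the $\lambda$-line, $\chi$ is surjective onto $\Z_p^\times$ (Igusa).
\end{enumerate}
By (a), the differential $\eta$ on the $\lambda$-line has order $0$ at the ordinary points and order $1-p$ at the three cusps.

We now study $h_n$ for a pair of canonical lifts $\varphi_i=\varphi_{\lambda_i}$ over a field of Laurent series. There are three cases.

\subsection{Case: both curves supersingular}

\begin{lemma}\label{ss}
Let $\lambda_1,\lambda_2\in k[[x]]$ have supersingular constant terms and nonzero linear terms.
\begin{enumerate}
\item $\eta_i=(a_ix^2+\cdots)(dx)^{p-1}$, with $a_i\in\FF_p^\times$.
\item If $\varphi_1,\varphi_2$ are $n$-equivalent, then $h_n\in k[[x]]$ and $h_n(0)\in\FF_p$.
\end{enumerate}
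\end{lemma}

\begin{proof}
Let $W=W(k)$, with Frobenius $\sigma$, and take for $C$ the $p$-adic completion of $W((x))$. Call $G\in W[[x,y]]$ {\em Hermitian} if $G^\sigma(y,x)=G(x,y)$, and similarly over $k$. A Hermitian series over $k$ has its constant term in $\FF_p$. It lifts to a Hermitian series over $W$, by averaging.

Choose lifts $\tilde\lambda_i\in W[[x]]$, and put
\[ P_0=(x^p-y)(x-y^p),\qquad P_i=P\bigl(\tilde\lambda_i(x),\tilde\lambda_i^\sigma(y)\bigr)\quad(i=1,2). \]
These are Hermitian, because $P$ is symmetric and $\sigma^2=1$. Let $\varphi_0$ be the lift with $\varphi_0(x)=x^p$. Then $P_i(x,\varphi_i(x))=0$ for $i=0,1,2$. Modulo $p$ we have
\[ P_i\equiv\bigl(\lambda_i^\sigma(x^p)-\lambda_i^\sigma(y)\bigr)\bigl(\lambda_i(x)-\lambda_i(y^p)\bigr)\quad(i=1,2), \]
which is $P_0$ times a Hermitian unit. So for each $i$, the reduction of $\partial_yP_i(x,x^p)$ has a simple zero, with leading coefficient in $\FF_p^\times$.

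Suppose that $P_i-uP_j=p^nG$, with $u$ a Hermitian unit and $n\geq 1$. Then $G$ is Hermitian. Substituting $y=\varphi_j(x)$ and using Taylor's formula, we find
\begin{equation}\label{pole}
\frac{\varphi_j(x)-\varphi_i(x)}{p^n}\equiv\frac{G(x,x^p)}{\partial_yP_i(x,x^p)}\in\FF_p\,x^{-1}+k[[x]]\pmod p.
\end{equation}
With $i=0$ and $n=1$, this gives $Z_j(x)=(b_jx^{-2}+\cdots)dx$ with $b_j\in\FF_p$. In particular, $\eta$ has order at most $2$ at each of the $(p-1)/2$ supersingular points of the $\lambda$-line. These orders add up to $-2(p-1)+3(p-1)=p-1$, so they all equal $2$. Hence $b_j\neq 0$, which proves (1).

For (2), we show by induction on $n$ that if $\varphi_1,\varphi_2$ are $n$-equivalent, then $\tilde\lambda_2$ can be chosen so that $P_1-uP_2=p^nG$ for a Hermitian unit $u$. Given this, Eq.~\eqref{pole} shows that $D(x)\in\FF_p\,x^{-1}+k[[x]]$, and (2) follows from the shape of $Z_1(x)$.

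The claim is clear for $n=1$. Assume it for $n$, and suppose that $h_n=0$. Then $D(x)$ is a $p$th power with at most a simple pole, so $D(x)=v^p$ with $v\in k[[x]]$. Conjugating $\varphi_2$ by $x\mapsto x+p^n\tilde v$, where $\tilde v\in W[[x]]$ lifts $v$, amounts to changing $\tilde\lambda_2$ by an element of $p^nW[[x]]$. So we may assume $D(x)=0$, that is, $G(x,x^p)\equiv 0\pmod p$. As $G$ is Hermitian, also $G(y^p,y)\equiv 0$. Therefore $G\equiv u'P_2\pmod p$ for a Hermitian series $u'$, and $P_1\equiv(u+p^nu')P_2\pmod{p^{n+1}}$.
\end{proof}

\subsection{Case: neither curve supersingular}

Let $K=\kb((z))$, and suppose that neither $\lambda_1$ nor $\lambda_2$ takes a supersingular value at $z=0$. No condition is imposed on their ramification. By (a) there are $q_i\in C^\times$ with $\varphi_i(q_i)=q_i^p$. Their reductions $\bar q_i$ are not $p$th powers, and $\bar q_i$ is a unit unless $\lambda_i(0)$ is a cusp. Define the {\em excess} at $z=0$ to be
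\[ \xi=\ord(\dlog\bar q_1)+\begin{cases}1&\text{if $\lambda_1(0)$ or $\lambda_2(0)$ is a cusp,}\\ 0&\text{otherwise.}\end{cases} \]
Then $\xi\geq 0$.

\begin{lemma}\label{ord}
The function $\eta_2/\eta_1$ has a pole of order at most $(p-1)\xi$. If $n\geq 2$ and $\varphi_1,\varphi_2$ are $n$-equivalent, then $h_n$ has a pole of order at most $p\xi$.
\end{lemma}

\begin{proof}
The first claim is immediate from $\eta_i=(\dlog\bar q_i)^{p-1}$. For the second, we may assume $\varphi_1\equiv\varphi_2\pmod{p^n}$. Consider the homomorphism
\[ \ell\from C^\times\to C,\qquad\ell(u)=p^{-1}\log\bigl(\varphi_1(u)/u^p\bigr). \]
We have $\ell(q_1)=0$. If $\dlog\bar u=H\dlog\bar q_1$, then
\begin{equation}\label{AS}
d\ell(u)\equiv(H^p-H)\dlog\bar q_1\pmod p.
\end{equation}

We claim that if $\ell(u)\equiv 0\pmod{p^j}$, then $u$ is a power of $q_1$ times a $p^j$th power. By induction it suffices to treat $j=1$. In that case $H\in\FF_p$, so after dividing $u$ by a power of $q_1$ we may write $u=v^p(1+pf)$. Then $\ell(u)\equiv f^p\pmod p$. So $f\in pC$, and $1+pf$ is a $p$th power, as claimed.

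Now $\ell(q_2)\equiv-p^{n-1}D(\bar q_2)/\bar q_2^{\,p}\pmod{p^n}$. By the claim, $q_2=q_1^av^{p^{n-1}}$ with $a\in\Z$ and $v\in C^\times$, and then $\ell(v)\equiv-D(\bar q_2)/\bar q_2^{\,p}\pmod p$. Since $n\geq 2$, we have $Z_1=Z_2$ and $\dlog\bar q_2=a\dlog\bar q_1$; in particular $p\nmid a$. It follows that
\[ d\ell(v)\equiv-h_nZ_2(\bar q_2)/\bar q_2^{\,p}=-ah_n\dlog\bar q_1. \]
Comparing with Eq.~\eqref{AS}, we get $ah_n=H-H^p$, where $H=\dlog\bar v/\dlog\bar q_1$. The form $\dlog\bar v$ has at most a simple pole, and it has none if $\bar q_1$ and $\bar q_2$ are units. So $H$ has a pole of order at most $\xi$.
\end{proof}

\subsection{Case: one curve supersingular, one ordinary}

\begin{lemma}\label{mixed}
Let $\lambda_1,\lambda_2\in\kb[[z]]$. Suppose that one of the values $\lambda_i(0)$ is supersingular and the other is ordinary, and that each $\lambda_i-\lambda_i(0)$ has order $e_i\leq p+1$ prime to $p$. Then $\varphi_1,\varphi_2$ are not $3$-equivalent. If they are $2$-equivalent, then the order of the pole of $h_2$ is bounded in terms of $p$.
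\end{lemma}

\begin{proof}
By (b), one of the characters $\kappa_i$ is unramified, and the other is wildly ramified modulo $p^2$. This proves the first claim.

Call an element of $C$ {\em bounded} if its image in $C/p^3=W_3(\kb)((z))$ has a pole whose order is bounded in terms of $p$. Write $\lambda_i=\lambda_i(0)+z_i^{e_i}$ with $z_i$ a uniformizer, and lift $\lambda_i$ by lifting $\lambda_i(0)$ to $W(\kb)$ and $z_i$ to $zW(\kb)[[z]]$. Modulo $p^3$, $\varphi_\lambda(\tilde\lambda)$ is a fixed rational function of $\tilde\lambda$. Therefore $\varphi_i(z_i)=z_i^p(1+f_i)^{1/e_i}$ with $f_i\in pC$ bounded. By Taylor's formula, $\varphi_i(z)$ is bounded.

If the lifts are $2$-equivalent, we may take $\theta(z)=z+p\tilde v$, where $v^p$ is the reduction of $p^{-1}(\varphi_2(z)-\varphi_1(z))$ and $\tilde v$ is a bounded lift of $v$. By Taylor's formula again, $\theta\varphi_2\theta^{-1}(z)$ is bounded. So the pole of $D(z)$ is bounded, and by Eq.~\eqref{ordZ} so is that of $h_2$.
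\end{proof}

\subsection{Proof of Thm.~\ref{isogeny}}

We have $\#S=(p-1)\nu/2$. The differential $\eta_1$ has degree $(p-1)(2g-2)$, and by Lemma~\ref{ss} it has double zeros along $S$. So the sum of the excesses at the points outside $S$ is
\[ \Xi=2g-2+c-\nu. \]
The hypothesis of the theorem says that $p^2\Xi<\#S$.

Suppose $\varphi_1,\varphi_2$ are $n$-equivalent over $k(R)$. By Lemmas~\ref{ss} and \ref{ord}, $h_n$ has degree at most $p\Xi$. (For $n=1$, use that $h_1$ has the same degree as $\eta_2/\eta_1$.) By Lemma~\ref{ss}, $h_n$ maps $S$ into $\FF_p$. If $h_n$ were nonconstant we would have $\#S\leq p\deg h_n\leq p^2\Xi$. So $h_n$ is constant, and by Lemma~\ref{obstruction} the lifts are $(n+1)$-equivalent.

By induction they are $n$-equivalent for all $n$. Hence $\kappa_1=\kappa_2$, that is, $\chi_1^2=\chi_2^2$. After a quadratic twist of $E_{\lambda_2}$ we have $\chi_1=\chi_2$. The two curves then have the same unit root of Frobenius, and therefore the same trace of Frobenius, at almost all places of $k(R)$. By the Chebotarev density theorem and the isogeny theorem for function fields \cite{Za}, they are isogenous. \qed

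\section{The fiber product $X_N\times_YX_N$}\label{product}

\subsection{Counting supersingular points}

Throughout this section, $\psi\from X_N\to Y$ is a separable morphism of degree $d$ which is defined over $k$. As before, $o(\cdot)$ refers to the limit $d/w\to 0$.

The supersingular points map into $Y(k)$, so $(p-1)w\leq d\cdot\#Y(k)$. In particular the genus $g$ of $Y$ tends to infinity. The Drinfeld--Vl\u{a}du\c{t} bound \cite{VD} states that $\#Y(k)\leq(p-1+o(1))g$, and the Hurwitz formula gives $d(g-1)\leq w$. Together these inequalities force
\[ dg=(1+o(1))w,\qquad\#Y(k)=(p-1+o(1))w/d. \]
Consequently $\psi$ has little ramification:
\[ c_N+\deg\Diff(\psi)=2w-d(2g-2)=o(w). \]

Let $R$ be the normalization of $X_N\times_YX_N$, with projections $r_1,r_2$. It is a smooth curve over $k$, in general disconnected, and each $r_i$ has degree $d$. The different of $r_1$ is at most $r_2^*\Diff(\psi)$, and vice versa. Therefore
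\begin{equation}\label{small}
\deg\Diff(r_i)=o(wd),\qquad\deg r_i^*(\text{cusps})=o(wd).
\end{equation}
Put $\lambda_i=\lambda\circ r_i$. At a point of $R$ where neither $\lambda_i$ is supersingular, the order of $\dlog\bar q_1$ is at most that of $\Diff(r_1)$. So by Eq.~\eqref{small}, the sum of the excesses at all such points is $o(wd)$.

The morphism $\psi$ is unramified at all but $o(w)$ of the supersingular points. Let $S\subset R(k)$ be the set of pairs $(x,x')$ of unramified supersingular points with $\psi(x)=\psi(x')$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{many}
\#S\geq\frac{((p-1-o(1))w)^2}{\#Y(k)}=(p-1-o(1))wd.
\end{equation}
The pullback of the supersingular divisor by $r_i$ has degree $(p-1)wd$. It therefore differs from $S$ by an effective divisor of degree $o(wd)$.

Let $\mathcal{P}$ be one of the following properties of a geometric component of $R$: that $\varphi_{\lambda_1}$ and $\varphi_{\lambda_2}$ are $n$-equivalent over its function field, or that $E_{\lambda_1}$ and $E_{\lambda_2}$ are geometrically isogenous.

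\begin{lemma}\label{most}
Suppose that the components which fail to have $\mathcal{P}$ contain only $o(wd)$ points of $S$. Then for $d/w$ small, every component has $\mathcal{P}$.
\end{lemma}

\begin{proof}
A component of degree $\nu$ over $X_N$ contains at most $(p-1)w\nu$ points of $S$. By Eq.~\eqref{many}, the components with $\mathcal{P}$ have total degree greater than $d/2$. Now consider the $d$ embeddings of $\kb(X_N)$ into a separable closure of $\kb(Y)$. A pair of embeddings determines a component of $R$, and in this way $\mathcal{P}$ defines an equivalence relation on the embeddings. Each class has more than $d/2$ elements, so there is only one class.
\end{proof}

\subsection{Descent of Ihara's differential}

\begin{lemma}\label{two}
For $d/w$ small, $\varphi_{\lambda_1}$ and $\varphi_{\lambda_2}$ are $2$-equivalent on every component of $R$. Hence the differential $\eta$ on $X_N$ is the pullback of a differential $\eta_Y$ on $Y$.
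\end{lemma}

\begin{proof}
On $X_N$, the differential $\eta$ has order $2$ at the supersingular points, $1-p$ at the cusps, and $0$ elsewhere. By Eqs.~\eqref{small} and \eqref{many}, the divisor of $\eta_i=r_i^*\eta$ differs from $2S$ by a divisor whose positive and negative parts have degree $o(wd)$. So the degrees of $h_1=\eta_1/\eta_2-1$ on the various components add up to $o(wd)$.

By Lemma~\ref{ss}, $h_1$ maps $S$ into $\FF_p$. The components on which $h_1$ is nonconstant therefore contain $o(wd)$ points of $S$. Now apply Lemmas~\ref{obstruction} and \ref{most}. We get $r_1^*\eta=r_2^*\eta$ on all of $R$, so $\eta$ descends to $Y$.
\end{proof}

\begin{lemma}\label{fibers}
Let $d/w$ be small, and let $y\in Y$ be the image of a supersingular point. The fiber of $\psi$ over $y$ contains no cusp, and its ramification indices are prime to $p$ and at most $p+1$. If a point of $R$ lies over a pair of supersingular points, then it is $k$-rational, and $r_1,r_2$ are unramified there.
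\end{lemma}

\begin{proof}
Let $t$ be a uniformizer at $y$. The form $(dt)^p/\eta_Y-t^{p-1}dt$ becomes exact on $X_N$, and $\psi$ is separable, so it is exact. Thus $(dt)^p/\eta_Y$ has order at most $p-1$, which means that $\mu=\ord_y\eta_Y+p-1$ is nonnegative.

Let $x$ be a point over $y$, with ramification index $e$ and different exponent $e-1+s$. Here $s\geq 0$, and $s>0$ exactly when $p\mid e$. We have
\[ \ord_x\eta+p-1=e\mu+(p-1)s. \]
The left side is $p+1$, $p-1$ or $0$, according as $x$ is supersingular, ordinary or a cusp. Some $x$ is supersingular, and $p-1$ does not divide $p+1$, so $\mu\geq 1$. It follows that no $x$ is a cusp, and that $e\leq p+1$. If $p$ divided $e$, the right side would be at least $2p-1>p+1$. So $s=0$.

In particular, two supersingular points $x,x'$ over $y$ have the same index $e=(p+1)/\mu$. Choose $k$-rational uniformizers $u,u'$ at $x,x'$. There are $e$ points of $R$ over $(x,x')$. At each of them $u$ is a uniformizer and $u'=\gamma u+\cdots$ with $\gamma\neq 0$, and they are distinguished by the value of $\gamma$. Since $\eta_1=\eta_2$, Lemma~\ref{ss}(1) gives $\gamma^{p+1}\in\FF_p^\times$. Hence $\gamma\in k$, and these points are $k$-rational.
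\end{proof}

\begin{lemma}\label{three}
For $d/w$ small, every point in the fiber of $\psi$ through a supersingular point is supersingular.
\end{lemma}

\begin{proof}
By Lemma~\ref{two}, the function $h_2$ is defined on all of $R$. We bound its poles, using Lemma~\ref{fibers}.
\begin{enumerate}
\item Where both $\lambda_i$ are supersingular, there is no pole, by Lemma~\ref{ss}.
\item Where neither is supersingular, the poles have total order $o(wd)$, by Lemma~\ref{ord}.
\item There are $o(wd)$ points where exactly one is supersingular. Lemma~\ref{mixed} applies to them, so each carries a pole of bounded order.
\end{enumerate}
Thus the degrees of $h_2$ on the components add up to $o(wd)$. Since $h_2$ maps $S$ into $\FF_p$, Lemmas~\ref{obstruction} and \ref{most} show that the two lifts are $3$-equivalent on every component. By Lemma~\ref{mixed}, there are no points of the third kind.
\end{proof}

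\subsection{Proof of Thm.~\ref{main}}

\begin{prop}\label{all}
For $d/w$ small, $E_{\lambda_1}$ and $E_{\lambda_2}$ are geometrically isogenous on every component of $R$.
\end{prop}

\begin{proof}
Let $R'$ be a geometric component. By Lemmas~\ref{fibers} and \ref{three}, $\lambda_1$ and $\lambda_2$ have the same supersingular locus $S'$ on $R'$, they are unramified along $S'$, and $S'$ consists of $k$-rational points. In particular $R'$ is defined over $k$. Let $\Xi'\geq 0$ be the sum of the excesses on $R'$. Thm.~\ref{isogeny} applies to $R'$ unless $\#S'\leq p^2\Xi'$. The sum of $\Xi'$ over all components is $o(wd)$, so the components to which it does not apply contain $o(wd)$ points of $S$. Now apply Lemma~\ref{most}.
\end{proof}

Finally, let $\Ig_{N,m}\to Y$ be a separable morphism of degree at most $\varepsilon w$, and let $L\subset\F$ be the corresponding subfield. Put $L_0=L\cap\kb(X_N)$. If $\varepsilon$ is small enough, then by Prop.~\ref{descent} we may apply Prop.~\ref{all} to the morphism $X_N\to Y_0$ attached to $L_0$. The extension $\F/L_0$ is separable. Let $\Lambda$ be a separable closure of $\F$, and let $\iota\from\F\to\Lambda$ be any embedding over $L_0$. By Prop.~\ref{all}, the universal curve $E$ is geometrically isogenous to $\iota E$.

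Choose an isogeny $f\from\iota E\to E$ of least degree. We claim that its degree is prime to $p$. The curves are ordinary and $f$ is not divisible by $p$, so the $p$-part of $\ker f$ is either connected or \'etale. Thus $f$ or its dual is a power of Frobenius followed by an isogeny of degree prime to $p$. If this power were nontrivial, one of $j(E)$ and $\iota j(E)$ would be a $p$th power in $\Lambda$. But neither is, because $\F$ is separable over $\kb(j(E))$.

Therefore $f$ carries $\iota\alpha$ to $\alpha\gamma$ and $\iota\beta$ to $a\beta$, for some $a\in\Z_p^\times$ and some $\gamma\in\GL_2(\mathbf{A}_f^p)$. Comparing Weil pairings gives $\det\gamma=\deg f$. This says that $\iota$ is a modular automorphism of $\F$. So $\F/L_0$ is Galois, and its Galois group consists of modular automorphisms. The intermediate field $L$ is the fixed field of a subgroup, and Thm.~\ref{main} follows. \qed

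\end{document}
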